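\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Act}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On a Polynomial Shepp Property in Free Probability}
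\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a self-adjoint polynomial of degree six in freely independent semicircular elements whose distribution is exactly semicircular. Consequently, an infinite free semicircular system is preserved by a nonlinear polynomial map, and Cram\'er's theorem fails already for polynomials in semicircular elements. Both phenomena are impossible for normal random variables. More generally, every odd rational function with no real poles, at most linear growth and integer residues is, up to a semicircular term, the $R$-transform of such a polynomial. Conversely, if a polynomial has a rational $R$-transform, then its residues are rational. The proof expresses the $R$-transform through a finite-dimensional variational problem and constructs polynomials with a prescribed curve of critical points.
\end{abstract}
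\maketitle

\section{Introduction}\label{sec:intro}

Many properties of the normal distribution have counterparts for the semicircle distribution, although some, such as the theorems of Cram\'er and Marcinkiewicz, do not \cite{BV95}. This paper concerns nonlinear functions that preserve these two distributions. The classical example is due to Shepp \cite{Shepp}: if $X,Y$ are independent standard normal variables, then so are
\[
\frac{2XY}{\sqrt{X^2+Y^2}}\quad\text{and}\quad\frac{X^2-Y^2}{\sqrt{X^2+Y^2}};
\]
see \cite{DS} for further examples. Ejsmont, Hasebe and H\k{e}cka-J\k{e}draszczyk \cite{EHH} recently looked for a free analogue. Their simulations indicate that the direct noncommutative versions of these expressions are neither free nor semicircular. They proved instead that suitably ordered squares are free and have the Marchenko-Pastur distribution.

In classical probability one cannot dispense with the denominators. A polynomial of degree $k$ in independent normal variables has tails of the form $\exp(-c\,x^{2/k})$, up to the value of $c$, so it is normal only if $k=1$ \cite[Chapter~6]{Janson}. This argument says nothing about semicircular elements, which are bounded. Nevertheless, the known results point to the same rigidity. Kemp, Nourdin, Peccati and Speicher \cite[Corollary~1.7]{KNPS} showed that a nonzero element of a Wigner chaos of order at least two is never semicircular, because its fourth free cumulant is positive. This positivity persists for sums of two chaoses of opposite parity; see Kemp and Miyagawa \cite{KM} and Chen and Li \cite{CL}.

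We show that rigidity fails for general polynomials. In free probability, a Shepp-type theorem holds with no denominators at all.

\begin{theorem}\label{thm:main1}
There are an integer $n$ and a self-adjoint noncommutative polynomial $P$ of degree six such that, if $S_1,S_2,\dots$ are freely independent standard semicircular elements, then so are
\[
P(S_1,\dots,S_n),\quad P(S_{n+1},\dots,S_{2n}),\quad P(S_{2n+1},\dots,S_{3n}),\quad\dots
\]
Moreover, one can take $P=P_++P_-$, where $P_+$ and $P_-$ are self-adjoint polynomials in disjoint sets of variables and neither of them is semicircular.
\end{theorem}

\begin{remark}
Thus a finite sum of Wigner integrals can be semicircular without belonging to the first chaos. The last assertion strengthens the theorem of Bercovici and Voiculescu \cite{BV95} that the semicircle distribution is the free convolution of two non-semicircular distributions: both factors can be distributions of polynomials in semicircular elements.
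\end{remark}

Theorem \ref{thm:main1} follows from a realization theorem. Shlyakhtenko and Skoufranis \cite{SS} proved that a polynomial in free semicircular elements has an algebraic Cauchy transform, and hence an algebraic $R$-transform. In the opposite direction we prove the following.

\begin{theorem}\label{thm:main}
Let $R$ be an odd rational function with real coefficients and no real poles, such that $R(t)=O(t)$ as $t\to\infty$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item\label{item1} The residues of $R$ at its poles are rational numbers.
\item\label{item2} For some integer $q\ge1$ and some $K\in\R$, the function $qR(t)+Kt$ is the $R$-transform of a self-adjoint polynomial in freely independent standard semicircular elements.
\end{enumerate}
If the residues are integers, then \eqref{item2} holds with $q=1$, with every sufficiently large $K$, and with a polynomial of degree six.
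\end{theorem}

\begin{remark}
The construction uses many variables, and we have not estimated their number. We do not know the least degree of a nonlinear semicircular polynomial; it lies between three and six. Nor do we know whether a nonlinear polynomial map can send a \emph{finite} semicircular system to a semicircular system of the same size.
\end{remark}

Section \ref{sec:basics} fixes notation and recalls what we need about Gaussian matrices. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:main1} is deduced from it in Section \ref{sec:shepp}. Section \ref{sec:cubic} illustrates the method on an explicit cubic polynomial in two variables with only two nonzero free cumulants. It can be read directly after Proposition \ref{prop:laplace}.

\section{Basics of free probability}\label{sec:basics}

We work in a tracial $W^*$-probability space $(\mathcal A,\varphi)$ and refer to \cite{MS,NS} for background. For a self-adjoint element $X$ with free cumulants $\kappa_n(X)$, and for small $t$, put
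\[
R_X(t)=\sum_{n\ge1}\kappa_n(X)t^{n-1},\qquad \Lambda_X(t)=\int_0^tR_X(t')\,\dd t'.
\]
These functions determine the distribution $\mu_X$ and are additive for free elements. The element $X$ is standard semicircular if and only if $R_X(t)=t$.

A \emph{circular system} is a family $(S_{2j-1}+\sqrt{-1}\,S_{2j})/\sqrt2$, where the $S_j$ are free standard semicircular elements. From now on a \emph{polynomial} is a noncommutative polynomial in a finite circular system and its adjoints, or equivalently in the $S_j$. A \emph{sum of squares} is a polynomial of the form $\sum_\alpha q_\alpha^*q_\alpha$.

We call a random vector or matrix \emph{Gaussian} if its entries are independent, centered, rotation invariant complex normal variables of variance $1/d$. Here $d$ is a large integer. For a polynomial $p$, let $p(G)$ be the matrix obtained by substituting independent Gaussian $d\times d$ matrices $G_j$ for the circular elements. We use the following standard facts; see \cite[Sections 2.3, 4.4 and 5.4]{AGZ}. If $p$ is self-adjoint, the spectral distribution of $p(G)$ converges to $\mu_p$ in probability. The event that $\|G_j\|\le3$ for all $j$ fails with probability at most $\exp(-cd)$, for some $c>0$ and all large $d$. On this event the moments of the spectral distribution are Lipschitz functions of the entries, so their deviations of any fixed size have probability at most $\exp(-c'd^2)$.

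As $d\to\infty$, the following quantities satisfy large deviation principles with speed $d$ and good rate functions, as one reads off from their normal, gamma and Wishart densities.
\begin{itemize}
\item A single entry $b$ of a Gaussian vector has rate $|b|^2$.
\item The squared norm $a$ of a Gaussian vector of length $nd+O(1)$ has rate
\[
J_n(a):=a-n-n\log(a/n).
\]
\item The Gram matrix $A$ of a fixed number of independent Gaussian vectors of length $d-1$ has rate $\Tr(A-1)-\log\det A$.
\end{itemize}

The link with the $R$-transform is the theorem of Guionnet and Ma\"ida, whose formal version is due to Collins \cite{Collins}.

\begin{lemma}[{\cite[Theorem 2]{GM}}]\label{lem:GM}
Let $X_d$ be Hermitian $d\times d$ matrices with $\|X_d\|\le C$ whose spectral distributions converge to $\mu_X$. Then, for real $t$ with $|t|<1/(3C)$,
\[
\lim_{d\to\infty}\frac1d\log\int\exp(td\,z^*X_dz)\,\dd z=\Lambda_X(t),
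\]
where $\dd z$ is the uniform probability measure on the unit sphere of $\C^d$.
\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

We first express $\Lambda_P(t)$ as the critical value of a function of finitely many variables. We then prescribe a curve in these variables and design $P$ so that the curve consists of critical points. The critical value will be a rational function plus the logarithm of a rational function, and both parts must be controlled. The variables that control the rational part all contribute negative multiples of $\log|t|$ as $t\to\infty$. The block of Section \ref{sec:block} contributes a positive multiple, which allows the logarithms to be balanced exactly.

\subsection{A variational formula}\label{sec:variational}

Let $e$ be the first basis vector of $\C^d$. A \emph{model} for a finite circular system is a sequence of random vectors $\xi_d$, defined for large $d$ as functions of the matrices $G_j$ and taking values in a fixed finite-dimensional real space, with the following property. The $\xi_d$ satisfy a large deviation principle with speed $d$ and a good rate function $I$ that has a unique zero $\xi_0$, is smooth near $\xi_0$, and has a positive definite Hessian there.

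A self-adjoint polynomial $p$ is \emph{observable} in the model if
\[
e^*p(G)e=[p](\xi_d)\quad\text{almost surely}
\]
for a function $[p]$ that does not depend on $d$ and is smooth near $\xi_0$. In that case $[p](\xi_0)=\varphi(p)$. Models for disjoint circular systems combine into a model for their union, and the rate functions add.

Let $\Act(t,\xi)$ be smooth near $(0,\xi_0)$, with $\Act(0,\cdot)=-I$. On a small ball around $\xi_0$, and for small real $t$, the function $\Act(t,\cdot)$ is strictly concave and has exactly one critical point, which is its maximum. We denote the value at this point by $\crit\Act$. To compute $\crit\Act$ it is therefore enough to exhibit a continuous curve of critical points through $\xi_0$.

\begin{proposition}\label{prop:laplace}
If $P$ is observable, then $\Lambda_P(t)=\crit\,(t[P]-I)$ for small real $t$.
\end{proposition}

\begin{proof}
Put $T_d=e^*P(G)e$. Let $\mathcal E_d$ be the event that $\|G_j\|\le3$ for all $j$ and that the spectral distribution of $P(G)$ is within L\'evy distance $\varepsilon_d$ of $\mu_P$, where $\varepsilon_d\to0$ slowly. Let $\mathcal E_d'$ be the event that $\xi_d$ lies in a fixed small closed ball around $\xi_0$. There are $c,C>0$ such that, for large $d$, each of these events fails with probability at most $\exp(-cd)$, and $|T_d|\le C$ on each of them. Hence the two numbers
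\[
\mathbb E[\exp(tdT_d);\mathcal E_d]\quad\text{and}\quad\mathbb E[\exp(tdT_d);\mathcal E'_d]
\]
are at least $\frac12\exp(-C|t|d)$ and differ by at most $2\exp(C|t|d-cd)$. For small $t$ their ratio tends to one.

The event $\mathcal E_d$ and the law of $G$ are invariant under simultaneous unitary conjugation, so in the first expectation we may average over $e$ in the unit sphere. Lemma \ref{lem:GM} applies to every sequence of outcomes chosen from the events $\mathcal E_d$, and so its convergence is uniform on them. Thus the first number has exponential rate $\Lambda_P(t)$. By Varadhan's lemma \cite[Section 4.3]{DZ}, the rate of the second is the maximum of $t[P]-I$ over the ball.
\end{proof}

Our models are obtained by exposing the matrices one vector at a time, as in the tridiagonalization of Trotter \cite{Trotter}. For a single matrix, the resulting rate functions are those of Gamboa, Nagel and Rouault \cite{GNR}.

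\begin{example}[A column]\label{ex:column}
Let $y=(y_1,\dots,y_n)^T$ be a circular system and let $w=\sum_jW_jy_j^*y_j$ with $W_j>0$. We use the same letters for the corresponding matrices. Put $b_j=e^*y_je$ and $A_{kj}=(y_je)^*(y_ke)-\bar b_jb_k$. For a Hermitian matrix $H$ and a vector $l$,
\[
[y^*Hy]=b^*Hb+\Tr(HA),\qquad [y^*l+l^*y]=2\re(b^*l).
\]
Given the first columns $y_je$, the component of $we=\sum_jW_jy_j^*(y_je)$ orthogonal to $e$ is a Gaussian vector multiplied by $(\sum_jW_j^2\|y_je\|^2)^{1/2}$, because it involves only the other columns of the $y_j$. Let $\beta$ be the squared norm of this Gaussian vector. Then $b,A,\beta$ are independent and form a model with
\begin{equation}\label{eq:column}
I=|b|^2+\Tr(A-1)-\log\det A+J_1(\beta),\qquad [w^2]=[w]^2+\beta\sum_jW_j^2[y_j^*y_j].
\end{equation}
If $w^2$ is not needed, we omit $\beta$.
\end{example}

\subsection{Complementary facts}

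The first two lemmas show which terms of order $t^2$ can be added to the variational problem. Given a model, let $\KK$ be the convex cone of functions
\begin{equation}\label{eq:cone}
F=c+\sum_j[p_j][p_j'],
\end{equation}
where $c\in\R$, the sum is finite, and the $p_j,p_j'$ are nonzero observable sums of squares.

\begin{lemma}\label{lem:cone}
If $h$ is observable and $F\in\KK$ is given by \eqref{eq:cone}, then there is a self-adjoint polynomial $P$ such that $\Lambda_P(t)=\crit\,(t[h]+t^2F-I)-ct^2$ for small real $t$.
\end{lemma}

\begin{proof}
Write $p_j=\sum_\alpha q_{j\alpha}^*q_{j\alpha}$ and $p_j'=\sum_\beta q_{j\beta}'^*q_{j\beta}'$. Take new circular elements $C_{j\alpha\beta}$ and put
\begin{equation}\label{eq:P}
P=h+\sum_j(X_j+X_j^*),\qquad X_j=\sum_{\alpha,\beta}q_{j\alpha}^*C_{j\alpha\beta}\,q'_{j\beta}.
\end{equation}
Conditioning on the old matrices shows that $e^*X_j(G)e=([p_j][p_j'])^{1/2}g_j$, where $(g_j)$ is a Gaussian vector independent of them. Adjoin the $g_j$ to the model. Since $\varphi(p_j)$ and $\varphi(p'_j)$ are positive, $P$ is observable. The maximum of $2t([p_j][p_j'])^{1/2}\re g_j-|g_j|^2$ over $g_j$ is $t^2[p_j][p_j']$, so the claim follows from Proposition \ref{prop:laplace}.
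\end{proof}

\begin{lemma}\label{lem:negative}
Let $z_1,\dots,z_n$ be polynomials. Let $\VV\ni1$ be a real vector space of observable polynomials, each of which is a Hermitian form in $(1,z_1,\dots,z_n)$. Let $w_0,\dots,w_N\in\VV$ have observable squares and satisfy $\sum_\nu w_\nu=\sum_i\lambda_iz_i^*z_i$ with all $\lambda_i>0$. Then
\[
(1+[p])\sum_\nu[w_\nu^2]+[p']+[p][p'']+\sum_j[q_j][q_j']\in\KK
\]
whenever $p\in\VV$ is a sum of squares, $p',p''\in\VV$ are arbitrary, and $q_j,q_j'\in\VV$ are sums of squares up to additive constants.
\end{lemma}

\begin{proof}
For $p'\in\VV$ and large $c$, the polynomial $2c(1+\sum_\nu w_\nu)+p'$ is a positive definite Hermitian form in $(1,z_1,\dots,z_n)$, hence a sum of squares. Adding $\sum_\nu(w_\nu-c)^2$, we see that $\sum_\nu w_\nu^2+p'$ is a sum of squares up to an additive constant. In particular,
\begin{equation}\label{eq:absorb}
\sum_\nu[w_\nu^2]+[p']\in\KK\qquad\text{for every }p'\in\VV.
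\end{equation}
It also follows that each of the products $[p]\,[\sum_\nu w_\nu^2+p'']$ and $[q_j][q_j']$ is the sum of an element of $\KK$ and a function $[q]$ with $q\in\VV$. These functions $[q]$ are absorbed by \eqref{eq:absorb}.
\end{proof}

The third lemma is a state-space form of spectral factorization, as used in linear systems theory. Let $\Pi$ be a nonconstant real polynomial that is positive on $\R$, with $\Pi(0)=1$. Let $\YY(\Pi,k)$ be the finite-dimensional space of real symmetric $k\times k$ matrix functions $Y(t)$ such that $\Pi Y$ is a polynomial and $Y(t)=O(t^{-2})$ at infinity. We call $Y$ \emph{strictly positive} if $(1+t^2)Y(t)\ge c$ on $\R$ for some $c>0$. This is an open condition. For a square matrix $B$ put
\[
Q_B(t)=(1-tB)(1-tB^*).
\]

\begin{lemma}\label{lem:factor}
There is an integer $\nu(\Pi,k)$ with the following property. For each strictly positive $Y_0\in\YY(\Pi,k)$ there are an invertible matrix $B$ and a neighborhood $\mathcal U$ of $Y_0$ such that:
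\begin{enumerate}[\rm(1)]
\item $\det Q_B=\Pi^{\nu(\Pi,k)}$, and $\Pi Q_B^{-1}$ is a polynomial;
\item every $Y\in\mathcal U$ equals $L^*Q_B^{-1}L$ for a constant matrix $L=L_Y$, bounded uniformly over $\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Pi=|\chi|^2$ on $\R$, where $\chi$ is a polynomial of degree $n$ with $\chi(0)=1$. Put $\phi=(1,t,\dots,t^{n-1})^T/\chi$. The entries of $(\phi-\phi(0))/t$ are linear combinations of those of $\phi$, so $\phi=(1-tB_0)^{-1}\phi(0)$ for an $n\times n$ matrix $B_0$. Since $1/\chi$ is an entry of $\phi$, we have $\det(1-tB_0)=\chi$. In particular $B_0$ is invertible. Let $\Phi=\phi\otimes1_k$.

Let $Y$ be strictly positive. For small $\varepsilon>0$, the matrix polynomial $\Pi(Y-\varepsilon\Phi^*\Phi)$ has degree $2n-2$, is positive definite on $\R$, and has a positive definite leading coefficient. By the matrix Fej\'er-Riesz theorem \cite[Chapter 12]{GLR}, such a polynomial equals $C(t)^*C(t)$ on $\R$ for a matrix polynomial $C(t)$ of degree $n-1$. Write $C(t)=\chi\,C_0\Phi$ with $C_0$ constant, and put $H=(\varepsilon+C_0^*C_0)^{1/2}$. Then
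\[
Y=(H\Phi)^*(H\Phi)=L^*Q_B^{-1}L,\qquad B=H(B_0\otimes1_k)H^{-1},\quad L=H\Phi(0).
\]
Here $\det Q_B=\Pi^k$, and $\Pi Q_B^{-1}$ is a polynomial.

Now choose a basis $(Y_j)$ of $\YY(\Pi,k)$ that consists of strictly positive elements with sum $Y_0$, and represent each $Y_j$ as above by $(B_j,L_j)$. Every $Y$ near $Y_0$ equals $\sum_jc_jY_j$ with $0<c_j<2$. Take $B=\bigoplus_jB_j$, and let $L_Y$ be the column of blocks $\sqrt{c_j}\,L_j$. This proves the lemma with $\nu(\Pi,k)=k\dim\YY(\Pi,k)$.
\end{proof}

\subsection{An expanding block}\label{sec:block}

For the rest of this section put
\[
u=t^2,\qquad s=\frac u{1+u}.
\]
Let $\OO$ be the algebra of real rational functions of $u$ that are bounded on $[0,\infty)$. Thus $u\OO$ consists of the rational functions of $u$ that have no pole on $[0,\infty)$, vanish at $0$, and are $O(u)$ at infinity. We write $f\asymp g$ if $f/g$ lies between two positive constants on $[0,\infty)$. Differentials are taken in $\xi$, with $t$ fixed.

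Take nine circular elements, arranged as two columns $Z,Z'$ of length four and one further element $z$. Put
\begin{gather*}
r=Z'^*Z=\sum_{j=1}^4Z_j'^*Z_j,\qquad h=Z_1+Z_1^*+Z_1'+Z_1'^*,\\
p_1=r^*r,\qquad p_2=r^*r+r+r^*,\qquad p_3=z^*z,\qquad w=\varepsilon p_1+\lambda p_3.
\end{gather*}

\begin{proposition}\label{prop:block}
There are $\varepsilon,\lambda>0$, a model in which $h,p_1,p_2,p_3,w^2$ are observable, and a continuous curve $\xi(t)$ with $\xi(0)=\xi_0$, along which the function
\[
\Act_0=t[h]+(u+s)[w^2]-I
\]
has the following properties.
\begin{enumerate}[\rm(1)]
\item The functions $(1+u)[p_i]$ and $[w^2]$ belong to $\OO$.
\item $\dd\Act_0$ is a linear combination of $\dd[p_1],\dd[p_2],\dd[p_3]$ with coefficients in $u\OO$.
\item $\Act_0-\log\Delta\in u\OO$ for a rational function $\Delta$ of $u$ with $\Delta(0)=1$ and $\Delta\asymp1+u$.
\end{enumerate}
\end{proposition}

The essential point is that $\Delta$ grows at infinity.

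\begin{proof}
\emph{The model.} Regard $Z,Z'$ as Gaussian $4d\times d$ matrices, and let $f$ be the first basis vector of $\C^{4d}$. Put
\begin{align*}
\zeta&=Ze,& b&=f^*\zeta,& \rho&=\|\zeta\|^2,& \alpha&=\rho-|b|^2,\\
\eta&=re=Z'^*\zeta,& q&=e^*\eta,& E&=\|\eta\|^2,& a&=\|ze\|^2.
\end{align*}
Let $\pi$ be the orthogonal projection onto $\zeta^\perp$. Then $Z'=\zeta\eta^*/\rho+\pi Z'$. Given $\zeta$, the vector $\eta/\sqrt\rho$ is Gaussian and independent of $\pi Z'$. Let $\hat\eta=\eta/\sqrt E$, and define unit vectors $f'\perp\zeta$ and $e'\perp\eta$ by
\[
\pi f=\sqrt{\alpha/\rho}\,f',\qquad e=\frac{\bar q}{\sqrt E}\,\hat\eta+\sqrt{1-|q|^2/E}\;e'.
\]
Put $c=f'^*Z'\hat\eta$, $c'=f'^*Z'e'$ and $\omega=\|\pi Z'\hat\eta\|^2-|c|^2$. Then
\[
X:=\|Z'\eta\|^2=E^2/\rho+E(\omega+|c|^2).
\]
We have $we=\varepsilon Z^*(Z'\eta)+\lambda z^*(ze)$, and so far only the first columns of $Z$ and $z$ have been used. Hence we can define $\beta$ as in Example \ref{ex:column}. The nine variables
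\[
b,\quad\alpha,\quad q/\sqrt\rho,\quad(E-|q|^2)/\rho,\quad c,\quad c',\quad\omega,\quad a,\quad\beta
\]
are independent and form a model. In this model $[p_1]=E$, $[p_2]=E+2\re q$, $[p_3]=a$, and
\begin{align*}
I&=|b|^2+J_4(\alpha)+\frac{|q|^2}\rho+J_1\Bigl(\frac{E-|q|^2}\rho\Bigr)+|c|^2+|c'|^2+J_4(\omega)+J_1(a)+J_1(\beta),\\
[h]&=2\re\Bigl(b+\frac{b\bar q}\rho+\sqrt{\frac\alpha\rho}\Bigl(\frac{\bar qc}{\sqrt E}+c'\sqrt{1-|q|^2/E}\Bigr)\Bigr),\\
[w^2]&=(\varepsilon E+\lambda a)^2+\beta(\varepsilon^2X+\lambda^2a).
\end{align*}

\emph{The equations.} We use $(b,\rho,q,E,c,c',\omega,a,\beta)$ as coordinates. On our curve $b$ will be real, $q=c=0$, and $c'=t\sqrt{\alpha/\rho}$. Up to terms that vanish to second order on such a curve,
\begin{equation}\label{eq:S0}
\begin{aligned}
\Act_0={}&2t\re b+\frac{2t\re(b\bar q)}\rho+\frac{u\alpha}\rho-\rho+4+4\log\frac\alpha4-J_1(E/\rho)-J_4(\omega)-J_1(a)-J_1(\beta)\\
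&+(u+s)\Bigl((\varepsilon E+\lambda a)^2+\beta\varepsilon^2(E^2/\rho+E\omega)+\beta\lambda^2a\Bigr).
\end{aligned}
\end{equation}
Write $\omega=4\sigma$. The derivatives of \eqref{eq:S0} in $\beta$ and $\omega$ vanish if
\begin{equation}\label{eq:top}
1-\frac1\beta=(u+s)(\varepsilon^2X+\lambda^2a),\qquad 1-\frac1\sigma=(u+s)\varepsilon^2\beta E.
\end{equation}
Given \eqref{eq:top}, the derivatives in $b$ and $\rho$ vanish if
\begin{equation}\label{eq:bottom}
t=b\Bigl(\frac4\alpha+\frac u\rho\Bigr),\qquad \frac E\sigma=T:=\rho^2\Bigl(1-\frac4\alpha\Bigr)+\rho-ub^2.
\end{equation}

\emph{A rational solution.} Put
\[
\theta=7-\frac{28}{u+7},\qquad\tau=4+\frac{3u}{u+\theta},\qquad
\rho=\frac{3(u+\tau)^2}{\tau(u+\theta)},\qquad b=\frac{t\rho}{u+\tau}.
\]
Then $b^2/\rho=(\tau-4)/\tau$, so $\alpha=4\rho/\tau$, and the first equation in \eqref{eq:bottom} holds. Using $\rho=(\tau-4)(u+\tau)^2/(u\tau)$, we get
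\[
\frac T\rho=\rho+1-\tau-\frac{u(\tau-4)}\tau=\frac{(\tau-4)(u+\tau)}u-3=\frac{3(\tau-\theta)}{u+\theta}.
\]
Since $3\le\theta<7$, the difference
\[
\tau-\theta=\frac{28}{u+7}-\frac{3\theta}{u+\theta}
\]
lies between $7/(u+7)$ and $28/(u+7)$. Therefore
\[
\rho\asymp\alpha\asymp1+u,\qquad T\asymp(1+u)^{-1},\qquad\rho(0)=\alpha(0)=T(0)=4.
\]
Next put
\[
\sigma=1+\varepsilon^2(u+s)(1+s)T,\qquad E=\sigma T,\qquad\beta=\frac{1+s}{\sigma^2}.
\]
Then the second equations in \eqref{eq:top} and \eqref{eq:bottom} hold. The first equation in \eqref{eq:top} defines $\lambda^2a$:
\[
(1+u)\lambda^2a=\frac{u}{(u+s)(1+s)}-\varepsilon^2(1+u)\bigl((\sigma+1)T+X\bigr).
\]
The first term on the right lies in $[\frac14,1]$, and the second is $O(\varepsilon^2)$ uniformly in $u\ge0$. Fix $\varepsilon$ so small that $\lambda^2a\asymp(1+u)^{-1}$, and choose $\lambda>0$ so that $a(0)=1$. The resulting curve passes through $\xi_0$ and satisfies (1).

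It remains to consider the derivatives in $q$, $E$ and $a$. The variable $q$ contributes $\frac u{u+\tau}\,\dd([p_2]-[p_1])$ to $\dd\Act_0$. Modulo $u\OO$, the derivatives in $E$ and $a$ are $1/E-1/\rho$ and $1/a-1$, and both of these lie in $u\OO$. This proves (2).

Finally, the logarithms in \eqref{eq:S0} add up to $\log\Delta$, where
\[
\Delta=\Bigl(\frac\alpha4\Bigr)^4\,\frac E\rho\,\sigma^4a\beta\asymp(1+u)^{4-2-1}=1+u.
\]
The other terms add up to a rational function of $u$ that has no pole on $[0,\infty)$, vanishes at $0$, and is $O(u)$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\medskip
\noindent\textbf{Proof of $\eqref{item1}\Rightarrow\eqref{item2}$ and of the last assertion.}
After multiplying $R$ by an integer, we may assume that its residues are integers. Since $R$ is real and odd, partial fractions give
\[
\int_0^tR(t')\,\dd t'=uV+\log D,
\]
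where $V\in\OO$, and $D$ is a rational function of $u$ that is finite and positive on $[0,\infty)$, with $D(0)=1$. Adding a free semicircular summand increases $K$. By Lemma \ref{lem:cone}, it therefore suffices to construct a function $\Act=t[h]+uF-I$, with $h$ observable and $F\in\KK$, such that
\begin{equation}\label{eq:goal}
\crit\Act=uV+\log D+K_0u\qquad\text{for some }K_0\in\R,
\end{equation}
and to check that the polynomial \eqref{eq:P} has degree six. The function $\Act$ will depend on several parameters. They are chosen, in a definite order, in Step 5.

\medskip
\noindent\emph{Step 1: the poles.} Put
\[
a_1=\frac1{1+u},\qquad a_2=\frac{1+2u}{(1+u)^2},\qquad\beta_0=\Bigl(1-\frac{(u+s)(a_1+a_2)}9\Bigr)^{-1}.
\]
Note that $u(1+a_1)=u+s$ and $1\le\beta_0\le3$. Choose finitely many real polynomials in $u$, each positive on $[0,\infty)$ and equal to $1$ at $0$, and call them \emph{generators}. We require that they include $1+u$, the numerators and denominators of
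\[
a_2,\quad\beta_0,\quad1-s/2,\quad D,\quad\Delta,
\]
and the denominators of $V$ and of the finitely many elements of $\OO$ that occur in Proposition \ref{prop:block}. Let $\GG$ be the multiplicative group that they generate.

The subgroup $\{\varrho\in\GG:\varrho\asymp1\}$ is finitely generated. Let $\varrho_3,\dots,\varrho_m$ be a generating set of it that is closed under inversion, and put $a_i=\varrho_i/\Delta$ for $3\le i\le m$. Then $a_i(0)=1$ and $a_i\asymp(1+u)^{-1}$ for all $1\le i\le m$. Moreover,
\begin{equation}\label{eq:group}
\text{every element of $\GG$ equals }\ \Delta^N\prod_{i=3}^ma_i^{n_i}\ \text{ for some integers }N,n_i\ge1.
\end{equation}
Indeed, since $\Delta\asymp1+u$, every element of $\GG$ has the form $\Delta^j\prod_i\varrho_i^{n_i}$ with $j\in\mathbb Z$. The $n_i$ can be made as large as we like, and we take $N=j+\sum_in_i$.

\medskip
\noindent\emph{Step 2: the function $\Act$.} Our circular system consists of three parts:
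\begin{itemize}
\item $N$ copies of the block of Section \ref{sec:block}, whose polynomials $h,w$ we denote by $h_\nu,w_\nu$, $1\le\nu\le N$;
\item a single element $x$;
\item a column $y$, divided into subcolumns $y^{(1)},\dots,y^{(m)},y',y''$, where $y^{(i)}$ has length $n_i$ and $n_1=n_2=1$.
\end{itemize}
Let $\Gamma$ be the sum of $y_j^*y_j$ over all entries of $y$ except $y^{(1)}=y_1$ and $y^{(2)}=y_2$, and let $\mu$ be the number of these entries. For parameters $W_1,W_2,\delta>0$ put
\[
w_0=W_1y_1^*y_1+W_2y_2^*y_2+\delta^2\Gamma.
\]
For $x$, and for $y$ together with $w_0$, we use the model of Example \ref{ex:column}. From now on $(b,A,\beta)$ are the coordinates belonging to $y$, and $b'$ is the part of $b$ belonging to $y'$. The total rate function is $I$.

Let $k=m+4$. We define functions $v_1,\dots,v_k$ on the model by
\[
v_i=[y^{(i)*}y^{(i)}]\quad(1\le i\le m),\qquad
v_{m+j}=\sum_{\text{copies}}[p_j]\quad(1\le j\le3),\qquad v_k=\delta[\Gamma],
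\]
and put $\mathbf v=(1,tv_1,\dots,tv_k)^T$. Let $\ell,c_i,c_i'$ be real numbers, and let $B',B''$ be square matrices of the sizes of $y',y''$. Let $L$ be a matrix with columns $L_0,\dots,L_k$ of the size of $y'$. With $Q'=Q_{B'}$ and $Q''=Q_{B''}$, define
\begin{equation}\label{eq:S}
\begin{aligned}
\Act={}&t\sum_{\nu=1}^N[h_\nu]+u(1+v_1)\sum_{\nu=0}^N[w_\nu^2]+\frac{uv_1}2\,[(x+\ell)^*(x+\ell)]\\
&+[y'^*(1-Q')y']+[y''^*(1-Q'')y'']+2t\re(b'^*L\mathbf v)\\
&+u\sum_{i=1}^k(c_i+c_i'v_1+\delta v_k)v_i-I.
\end{aligned}
\end{equation}
Since $1-Q_B=t(B+B^*)-uBB^*$, this function has the form $t[h]+uF-I$ with an observable $h$ of degree at most two.

We claim that $F\in\KK$. The term containing $x$ lies in $\KK$ by definition. To the other terms we apply Lemma \ref{lem:negative}. The $z_i$ are the entries of $y$ and the elements $r,z$ of all the copies. The space $\VV$ is spanned by the Hermitian forms in $(1,y)$ and by the $p_1,p_2,p_3$ of all the copies. We take $p=y_1^*y_1$, and the products $[q_j][q_j']$ are
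\[
v_i\cdot[\delta^2\Gamma+y'^*L_i+L_i^*y'],\qquad1\le i\le k.
\]
Both factors here come from sums of squares up to additive constants, so the claim follows.

In the polynomial \eqref{eq:P} obtained in this way, the terms of highest degree are $y_1^*C(w_\nu-c)$ with $\nu\ge1$, and their adjoints. They have degree six, and each has its own circular element $C$. Thus $\deg P=6$.

\medskip
\noindent\emph{Step 3: the curve.} Let $M>0$ be another parameter, and put
\[
\bar\Gamma=\frac{\mu+Mu}{(1+u)^2}.
\]
Set $\bar v_i=n_ia_i$ for $i\le m$ and $\bar v_k=\delta\bar\Gamma$. Let $\bar v_{m+j}$ be $N$ times the value of $[p_j]$ on the curve of Proposition \ref{prop:block}. Then $(1+u)\bar v_i\in\OO$ for all $i$. Put $\bar{\mathbf v}=(1,t\bar v_1,\dots,t\bar v_k)^T$.

The function $\bar\Gamma$ is a linear combination of $a_1$ and $a_2$. So, when $\delta$, $\delta\mu$ and $\delta M$ are small, there are unique $W_1,W_2$ close to $\frac13$ such that
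\begin{equation}\label{eq:weights}
W_1^2a_1+W_2^2a_2+\delta^4\bar\Gamma=\frac{a_1+a_2}9.
\end{equation}
We always use these weights.

Now define a curve through $\xi_0$ as follows. Each copy of the block follows the curve of Proposition \ref{prop:block}. For $y$ we take
\[
A=\bigoplus_{i=1}^ma_i1_{n_i}\oplus Q'^{-1}\oplus Q''^{-1},\qquad\beta=\beta_0,\qquad b'=tQ'^{-1}L\bar{\mathbf v},
\]
and all other entries of $b$ are zero. The coordinates belonging to $x$ are chosen to maximize $\Act$. On this curve $v_i=\bar v_i$ for $i<k$. In Step 5 we shall arrange that
\begin{equation}\label{eq:C1}
[\Gamma]=\bar\Gamma\quad\text{on the curve},
\end{equation}
so that $v_k=\bar v_k$ as well. Assume \eqref{eq:C1} for now.

Write $\equiv$ if two functions have the same value and the same differential along the curve. We go through the terms of \eqref{eq:S}, including those of $-I$.
\begin{enumerate}[\rm(a)]
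\item The $\nu$th copy of the block contributes $\Act_0+u(v_1-a_1)[w_\nu^2]$. This is described by Proposition \ref{prop:block}, with the same coefficients for all copies.

\item The coordinates $b_x,a_x$ of $x$ contribute $\frac12uv_1(|b_x+\ell|^2+a_x)-|b_x|^2-J_1(a_x)$. Its maximum over $b_x,a_x$ is
\[
\ell^2\frac{uv_1}{2-uv_1}-\log\Bigl(1-\frac{uv_1}2\Bigr)\equiv\ell^2\frac{uv_1}{2-uv_1}-\log\Bigl(1-\frac s2\Bigr)+\frac{u(v_1-a_1)}{2-s}.
\]

\item By \eqref{eq:column}, the terms involving $w_0$ and $\beta$ are
\[
u(1+v_1)\Bigl((W_1v_1+W_2v_2+\delta v_k)^2+\beta\,(W_1^2v_1+W_2^2v_2+\delta^3v_k)\Bigr)-J_1(\beta).
\]
By \eqref{eq:weights} and the definition of $\beta_0$, the derivative in $\beta$ vanishes on the curve, so $\beta$ may be replaced by $\beta_0$. What remains is $1-\beta_0+\log\beta_0$ plus $u$ times a polynomial in the $v_i$ with coefficients in $\OO$. The term $u\delta v_k\sum_iv_i$ is also of this last type.

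\item The function $\Tr(1-A)+\log\det A$ has differential $\Tr((A^{-1}-1)\dd A)$. On the blocks of $y'$ and $y''$, this is cancelled by the parts of $[y'^*(1-Q')y']$ and $[y''^*(1-Q'')y'']$ that involve $A$. The value left by these two blocks is $-\log(\det Q'\det Q'')$. The block of $y^{(i)}$ contributes
\[
n_i(1-a_i+\log a_i)+(1/a_i-1)(v_i-\bar v_i),
\]
and both $1-a_i$ and $1/a_i-1$ lie in $u\OO$.

\item The remaining terms involve $b$. Those that are quadratic in the entries other than $b'$ vanish to second order on the curve. Completing the square in the others gives
\[
-b'^*Q'b'+2t\re(b'^*L\mathbf v)\equiv u\,\mathbf v^TL^*Q'^{-1}L\mathbf v.
\]
\end{enumerate}
Adding up, we obtain
\begin{equation}\label{eq:jet}
\begin{aligned}
\Act\equiv{}&\log D_1+uV_1+u\sum_if_i(v_i-\bar v_i)+u\,\mathbf v^TL^*Q'^{-1}L\mathbf v\\
&+\ell^2\frac{uv_1}{2-uv_1}+u\sum_i(c_i+c_i'v_1)v_i,
\end{aligned}
\end{equation}
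where $V_1,f_1,\dots,f_k\in\OO$ and
\begin{equation}\label{eq:D1}
D_1=\Delta^N\prod_{i=3}^ma_i^{n_i}\cdot\frac{a_1a_2\beta_0}{(1-s/2)\det Q'\det Q''}.
\end{equation}
The formulas in (a)--(d) also show the following, which will keep the choice of parameters from being circular.
\begin{quote}
$(*)$ The functions $V_1,f_i,\bar v_i$ are linear combinations of finitely many elements of $\OO$ that depend only on Step 1 and whose denominators are products of generators. The coefficients are polynomials in $N,n_i,W_1,W_2,\delta,\delta\mu,\delta M$.
\end{quote}

\medskip
\noindent\emph{Step 4: cancelling the rational part.} First let $\ell=0$. Apart from the term containing $L$, the derivative of the right side of \eqref{eq:jet} in $v_i$ on the curve is $uF_i$, where
\[
F_i=f_i+c_i+c_i'a_1\quad(i\ge2),\qquad F_1=f_1+c_1+2c_1'a_1+\sum_{j\ge2}c_j'\bar v_j.
\]
Take $c_i=-f_i(\infty)$, so that all $F_i$ vanish at $u=\infty$. Then choose $c_2',\dots,c_k'$, and finally $c_1'$, so that all $F_i$ vanish at $u=0$.

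For general $\ell$, add $-2\ell^2$ to this $c_1$ and $\frac34\ell^2$ to this $c_1'$. The total contribution of $\ell$ to \eqref{eq:jet} is then $\ell^2\Psi$, where
\[
\Psi=\frac{uv_1}{2-uv_1}-2uv_1+\frac34uv_1^2.
\]
On the curve $uv_1=s$ and $v_1=1-s$, so that
\[
\frac1u\frac{\partial\Psi}{\partial v_1}=\frac2{(2-s)^2}-2+\frac32(1-s),\qquad
\frac\Psi s=\frac1{2-s}-2+\frac34(1-s)\le-\frac14.
\]
The first expression vanishes at $s=0$ and at $s=1$. We add $\ell^2$ times it to $F_1$, which therefore still vanishes at $u=0$ and $u=\infty$. Now \eqref{eq:jet} takes the form
\begin{equation}\label{eq:jet2}
\Act\equiv\log D_1+u(V+K_0-g)+u\sum_iF_i(v_i-\bar v_i)+u\,\mathbf v^TL^*Q'^{-1}L\mathbf v,
\end{equation}
where $K_0\in\R$, and $g\in\OO$ vanishes at infinity. By the bound on $\Psi$,
\begin{equation}\label{eq:g}
(1+u)g\ge\ell^2/4-C
\end{equation}
with $C$ independent of $\ell$.

For a last parameter $M'>0$, let $Y(t)$ be the real symmetric matrix of the following quadratic form in real variables $X_0,\dots,X_k$:
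\begin{equation}\label{eq:Y}
gX_0^2-\sum_{i=1}^k\frac{F_i}tX_0(X_i-t\bar v_iX_0)+M'a_1\sum_{i=1}^k(X_i-t\bar v_iX_0)^2.
\end{equation}
Then $\mathbf v^TY\mathbf v\equiv g-\sum_iF_i(v_i-\bar v_i)$. Suppose that, in addition to \eqref{eq:C1},
\begin{equation}\label{eq:C2}
L^*Q'^{-1}L=Y\qquad\text{and}\qquad D_1=D.
\end{equation}
Then \eqref{eq:jet2} reads $\Act\equiv\log D+uV+K_0u$. The right side does not depend on $\xi$. Hence the curve consists of critical points, and \eqref{eq:goal} holds.

\medskip
\noindent\emph{Step 5: the choice of parameters.} It remains to satisfy \eqref{eq:C1} and \eqref{eq:C2}. The functions $(1+u)g$, $(1+u)F_i/t$ and $t\bar v_i$ are bounded on the real line. By $(*)$ and Step 4, there is therefore a product $\Pi$ of generators, divisible by $1+u$ and \emph{depending only on Step 1}, such that $Y\in\YY(\Pi,k+1)$ and all $\Pi\bar v_i$ are polynomials, whatever the parameters are. Here we regard $\Pi$ as an even polynomial in $t$. Let $\nu'=\nu(\Pi,k+1)$ and $\nu''=\nu(\Pi^4,1)$ be the integers of Lemma \ref{lem:factor}.

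\smallskip
(i) \emph{The multiplicities.} The matrices chosen below will satisfy
\begin{equation}\label{eq:dets}
\det Q'=\Pi^{\nu'},\qquad\det Q''=(1+u)\Pi^{4\nu''}.
\end{equation}
These are fixed elements of $\GG$. By \eqref{eq:group} and \eqref{eq:D1}, we can choose $N,n_3,\dots,n_m$ so that $D_1=D$.

\smallskip
(ii) \emph{The numbers $\ell,M'$ and the matrix $B'$.} By $(*)$, the function $Y$ converges in $\YY(\Pi,k+1)$ to a limit $Y_0$ as $(\delta,\delta\mu,\delta M)\to0$. This limit is given by \eqref{eq:Y} with the limiting values of $g,F_i,\bar v_i$. Using \eqref{eq:g}, choose $\ell$ so that $(1+u)g\ge1$ in the limit. Since $(1+u)F_i/t$ and $t\bar v_i$ are bounded, we can then choose $M'$ so large that $Y_0$ is strictly positive. Lemma \ref{lem:factor} provides $B'$ and a neighborhood $\mathcal U$ of $Y_0$. Whenever $Y\in\mathcal U$ we take $L=L_Y$, so that $L^*Q'^{-1}L=Y$.

\smallskip
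(iii) \emph{The form of $B''$.} Apply Lemma \ref{lem:factor} to $a_1\in\YY(\Pi^4,1)$. This gives a matrix $B_1$ and a neighborhood $\mathcal U_1$ of $a_1$. For a vector $l$ still to be chosen, put
\[
B''=\begin{pmatrix}B_1&l\\0&\sqrt{-1}\end{pmatrix}.
\]
Then \eqref{eq:dets} holds, and the number $\mu$ is now fixed. Computing the Hilbert-Schmidt norm of $(1-tB'')^{-1}$ gives
\[
\Tr Q''^{-1}=\Tr Q_{B_1}^{-1}+a_1+s\,l^*Q_{B_1}^{-1}l.
\]
Thus $[\Gamma]=\Gamma_0+s\,l^*Q_{B_1}^{-1}l$ on the curve, where
\[
\Gamma_0=\sum_{i=3}^mn_ia_i+\Tr Q'^{-1}+|tQ'^{-1}L\bar{\mathbf v}|^2+\Tr Q_{B_1}^{-1}+a_1
\]
does not depend on $l$. Condition \eqref{eq:C1} becomes
\begin{equation}\label{eq:last}
l^*Q_{B_1}^{-1}l=Ma_1+g_1,\qquad g_1:=\frac{\mu a_1^2-\Gamma_0}s.
\end{equation}

We check that $g_1\in\YY(\Pi^4,1)$. The function $\Pi^4\Gamma_0$ is a polynomial. At infinity $\Gamma_0=O(t^{-2})$, because $B'$ and $B_1$ are invertible and $\bar{\mathbf v}$ is bounded. At $t=0$, the derivative of $\Tr Q_B^{-1}$ is minus the derivative of $\det Q_B$. This vanishes for $B=B'$ and $B=B_1$, because $\Pi$ is even. Hence $\Gamma_0=\mu+O(t^2)$ at $0$, and so $g_1\in\YY(\Pi^4,1)$.

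\smallskip
(iv) \emph{The numbers $M,\delta$ and the vector $l$.} As long as $Y\in\mathcal U$ and $\delta(\mu+M)\le1$, the matrix $L$ and the coefficients of $\bar{\mathbf v}$ are bounded. So $g_1$ stays in a bounded subset of $\YY(\Pi^4,1)$ that depends on neither $M$ nor $\delta$. Choose $M$ so large that $a_1+g_1/M\in\mathcal U_1$ for every $g_1$ in this subset. Next choose $\delta>0$ so small that \eqref{eq:weights} can be solved, $Y\in\mathcal U$, and $\delta(\mu+M)\le1$. By Lemma \ref{lem:factor}, equation \eqref{eq:last} then has a solution $l$.

\smallskip
Now \eqref{eq:C1} and \eqref{eq:C2} both hold, and the implication is proved.

\medskip
\noindent\textbf{Proof of $\eqref{item2}\Rightarrow\eqref{item1}$.}
We show that if $R_P$ is any rational function, then its residues are rational. Write $P$ as a polynomial in $S_1,\dots,S_n$. By the linearization trick \cite[Chapter 10]{MS}, there are Hermitian matrices $H_0,\dots,H_n$ such that, for $z$ in the upper half-plane,
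\[
(zE_{11}-H_0)\otimes1-\sum_{j=1}^nH_j\otimes S_j
\]
is invertible and the $(1,1)$ entry of its inverse is $(z-P)^{-1}$. Here $E_{11}$ is the first matrix unit. Let $G=G(z)$ be obtained by applying $\varphi$ to each entry of this inverse. It satisfies the matrix semicircular equation \cite[Chapter 9]{MS}
\begin{equation}\label{eq:dyson}
(zE_{11}-H_0-\eta(G))\,G=1,\qquad\eta(G)=\sum_{j=1}^nH_jGH_j.
\end{equation}

Consider the affine variety of all pairs $(z,G)$ that satisfy \eqref{eq:dyson}, and put $t=G_{11}$. For large $z$, the points $(z,G(z))$ satisfy $z=1/t+R_P(t)$, and they give infinitely many values of $t$. Hence the variety contains an irreducible algebraic curve on which $t$ is nonconstant and $z=1/t+R_P(t)$.

On the compact Riemann surface of this curve, differentiating \eqref{eq:dyson} gives
\[
-\dd\log\det G=\Tr\bigl(G\,\dd(G^{-1})\bigr)=t\,\dd z-\tfrac12\,\dd\Tr(G\eta(G)).
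\]
This is the familiar identity for the action of the matrix Dyson equation; see e.g.\ \cite{Kargin}. It follows that
\[
R_P(t)\,\dd t=\dd\bigl(zt-\tfrac12\Tr(G\eta(G))\bigr)+\dd\log\frac{\det G}t.
\]
The right side has integer residues. At a point above a pole of $R_P$, the residue of the left side is the residue of $R_P$ times the ramification index of $t$. So the residues of $R_P$ are rational, and Theorem \ref{thm:main} is proved. \qed

\section{The polynomial Shepp property}\label{sec:shepp}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The functions $\pm2t/(1+t^2)$ have residues $\pm1$. By Theorem \ref{thm:main}, for large $K$ there are self-adjoint polynomials $X_+,X_-$ of degree six with
\[
R_{X_\pm}(t)=Kt\pm\frac{2t}{1+t^2}.
\]
Neither is semicircular. Take them in disjoint sets of variables, and put $P_\pm=X_\pm/\sqrt{2K}$. Then $P=P_++P_-$ has degree six and $R_P(t)=t$. Copies of $P$ in disjoint sets of variables are free.
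\end{proof}

\begin{corollary}
The $*$-algebra generated by free standard semicircular elements $S_1,S_2,\dots$ has a trace-preserving $*$-endomorphism that multiplies every degree by six. In particular, the joint distribution of any finite family of nonconstant polynomials is also attained by polynomials of arbitrarily high degrees.
\end{corollary}

\begin{proof}
Send $S_j$ to $P(S_{(j-1)n+1},\dots,S_{jn})$. This preserves the trace by Theorem \ref{thm:main1}. Distinct words of length $k$ are sent to polynomials whose homogeneous parts of degree $6k$ are nonzero and have no monomial in common, so degrees are multiplied by six. For the last claim, iterate the endomorphism.
\end{proof}

\section{An explicit cubic polynomial}\label{sec:cubic}

Bercovici and Voiculescu \cite{BV95} also showed that a non-semicircular distribution can have only finitely many nonzero free cumulants; such distributions are studied further in \cite{CG}. The following example shows that this happens already for a cubic polynomial in two variables. It is a small instance of the mechanism of Section \ref{sec:proof}: the coefficients are tuned so that a prescribed curve is critical.

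\begin{proposition}
If $S,T$ are freely independent standard semicircular elements, then
\[
P=14S-5S^3+\sqrt{15}\,(ST+TS)
\]
has the $R$-transform $R_P(t)=71t+640t^3$.
\end{proposition}

\begin{proof}
In the matrix model, $S$ and $T$ are independent GUE matrices. Write $Se=be+\sqrt a\,e'$ with a unit vector $e'\perp e$, and put $b'=e'^*Se'$, $c=e^*Te$ and $c'=e'^*Te$. These five variables are independent, and they form a model with
\begin{align*}
I&=\tfrac12(b^2+b'^2+c^2)+|c'|^2+J_1(a),\\
[P]&=14b-5(b^3+2ab+ab')+2\sqrt{15}\,(bc+\sqrt a\re c').
\end{align*}
Maximizing $t[P]-I$ over $b',c,c'$ leaves
\[
t(14b-5b^3-10ab)+t^2\Bigl(\frac{25}2a^2+30b^2+15a\Bigr)-\frac{b^2}2-J_1(a).
\]
Both partial derivatives vanish at $(a,b)=(1,4t)$, and the value there is $\frac{71}2t^2+160t^4$. By Proposition \ref{prop:laplace}, this is $\Lambda_P(t)$.
\end{proof}

\end{document}
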